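\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\algA}{\mathbf A}
\newcommand{\algB}{\mathbf B}
\newcommand{\algU}{\mathbf U}
\newcommand{\algV}{\mathbf V}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\AND}{\mathrm{AND}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[CC-circuits and nilpotent algebras]{CC-Circuits and Nilpotent Algebras:\\ A Short Proof of Their Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
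Kompatscher showed that bounded depth CC-circuits need exponential size to compute AND
if and only if nonconstant absorbing circuits over finite nilpotent algebras from congruence
modular varieties need exponential size. We give a short and elementary proof of this theorem
and of its quantitative form. One direction is an induction on the size of the algebra that adds
two layers of Boolean gates in each step. The other direction uses an Abelian group with a single
extra unary operation. The depth of the resulting CC-circuits is at most $2\log_2|A|$, compared to
$3\lfloor\log_2|A|\rfloor-2$ in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Boolean circuits of bounded depth are bad at counting: they need superpolynomial, and in fact
exponential, size to compute parity~\cite{FSS,Hastad}. Much less is known about the opposite
question, whether circuits that can only count are bad at logic. A $\MOD_m$-gate has unbounded
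fan-in and returns $1$ exactly when the sum of its inputs is divisible by $m$. Circuits built
from such gates are called $\CC[m]$-circuits, and $\CC^0$ is the class of functions that have
$\CC[m]$-circuits of bounded depth and polynomial size for some $m$. The expected answer is the
following.

\begin{conj}[Barrington, Straubing and Th\'erien~\cite{BST}]\label{conj:BST}
For every $m$ and every family of $\CC[m]$-circuits of bounded depth computing $\AND$, there is an
$\varepsilon>0$ such that the $n$-ary member of the family has size $2^{\Omega(n^\varepsilon)}$.
\end{conj}

If $m$ is a prime power, no such family exists~\cite{BST}. For other moduli the known general
lower bounds are only slightly superlinear~\cite{CGPT}; see~\cite{KS,Pago} for recent results on
restricted circuits. The conjecture arose from the study of programs over solvable groups.
Kompatscher found that it is also equivalent to a statement in universal algebra.

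\begin{thm}[{Kompatscher~\cite[Theorem~1.2]{Kom}}]\label{thm:main1}
The following are equivalent:
\begin{enumerate}
\item Conjecture~\ref{conj:BST} holds.
\item For each finite nilpotent algebra $\algA$ from a congruence modular variety and each
$0\in A$, there is an $\varepsilon>0$ such that all sequences $(C_n(x_1,\ldots,x_n))_{n\geq 1}$ of
nonconstant $0$-absorbing circuits over $\algA$ have size $2^{\Omega(n^\varepsilon)}$.
\end{enumerate}
\end{thm}

A circuit is \emph{$0$-absorbing} if it returns $0$ whenever at least one of its arguments is $0$.
In this paper we give a simpler proof of Theorem~\ref{thm:main1}. As in~\cite{Kom}, it is deduced
from a quantitative statement, Theorem~\ref{thm:main} below, which we obtain with a smaller depth
and for more moduli.

The difficult direction is to turn a circuit over $\algA$ into a CC-circuit. The proof
in~\cite{Kom} first expands $\algA$ by a group operation, using a theorem of
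Aichinger~\cite{Aich}. It then splits the basic operations into two types and rewrites the circuit
so that every path meets boundedly many gates of the nonlinear type. The result is translated into
an auxiliary model of $\Z_m$-valued circuits, made absorbing again, and finally converted to a
Boolean circuit. Later work studies such simulations in terms of Boolean programs over $\algA$.
Idziak, Kawa{\l}ek and Krzaczkowski~\cite{IKK25} obtained circuits with three layers for a class of
algebras of supernilpotent rank two. Kawa{\l}ek and Krzaczkowski~\cite[Section~8]{KK} showed that
programs of polynomial size over nilpotent Maltsev algebras recognize exactly $\CC^0$. Their result
is part of a broader classification, which is built on tame congruence theory and matrix powers of
minimal sets.

Our proof needs no expansion of the algebra, no rewriting of the circuit, no auxiliary circuit
model and no tame congruence theory. It starts from the same definition of nilpotence
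as~\cite{Kom} and uses no further result. What makes this possible is the induction hypothesis: we
simulate \emph{all nodes of the circuit at once}, by Boolean gates. Once this is done for a
quotient of $\algA$, the missing part of each value is a linear combination of functions of
boundedly many known bits, and two more layers of gates determine it.

The individual ingredients are not new. Restricting each variable to two values is the idea of a
program~\cite{BST,IKK25}. Linearity over a quotient is also the basis of~\cite{Kom}, and layers of
prime characteristic are used in~\cite{Aich,Kom} and~\cite[Lemma~29]{KK}. Lemma~\ref{lem:span} is a
known fact~\cite{BST,IKK18}, for which we include a short proof. The algebra in
Lemma~\ref{lem:CCtonil} follows~\cite[Lemma~3.4]{Kom} in having one coordinate per layer (see
also~\cite{IKK20}), but has only one operation besides the group operations.

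Section~\ref{sect:background} contains the definitions and one lemma on nilpotent algebras.
Section~\ref{sect:main} contains the two translations and the proof of Theorem~\ref{thm:main1}.

\section{Algebraic background}\label{sect:background}

\subsection{Circuits over algebras}
A \emph{finite algebra} $\algA$ consists of a finite set $A$ and finitely many basic operations on
$A$. A \emph{circuit} $C(x_1,\ldots,x_n)$ over $\algA$ is a list of \emph{nodes}, one of which is
the output. Each node is one of the $n$ variables, a constant from $A$, or a \emph{gate}
$f(v_1,\ldots,v_k)$ that applies a basic operation $f$ to earlier nodes. The \emph{size} $|C|$ is the
number of nodes, including all $n$ variables. Throughout, $[P]$ is $1$ if the statement $P$ holds
and $0$ otherwise.

\subsection{Nilpotent algebras}
Let $L$ be a finite Abelian group and $\algU$ an algebra. We write $L\otimes\algU$ for any algebra
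with universe $L\times U$ and the signature of $\algU$, in which every basic operation has the form
\begin{equation}\label{eq:ext}
f\bigl((l_1,u_1),\ldots,(l_k,u_k)\bigr)
=\Bigl(\,\sum_{j=1}^k r_j(l_j)+\hat f(u_1,\ldots,u_k),\ f^{\algU}(u_1,\ldots,u_k)\Bigr).
\end{equation}
Here $r_1,\ldots,r_k$ are endomorphisms of $L$ depending on $f$, and $\hat f\colon U^k\to L$ is an
arbitrary map.

\begin{defi}\label{def:nil}
One-element algebras are \emph{$0$-nilpotent}. A finite algebra is \emph{$c$-nilpotent} if it is
isomorphic to some $L\otimes\algU$ in which $\algU$ is $(c-1)$-nilpotent. It is \emph{nilpotent} if it
is $c$-nilpotent for some $c$.
\end{defi}

For algebras from congruence modular varieties this is~\cite[Definition~2.2]{Kom}, with the affine
operations of the Abelian factor written out and their constant terms moved into $\hat f$. For these
algebras it agrees with the definition by commutators~\cite[Chapter~7]{FM}.

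The next lemma says that $L$ can be chosen to have prime exponent.

\begin{lem}\label{lem:prime}
Every finite nilpotent algebra $\algA$ with $|A|>1$ is isomorphic to some $L\otimes\algU$, where
$\algU$ is nilpotent and $L=\Z_p^e$ for a prime $p$ and some $e\geq1$.
\end{lem}

\begin{proof}
Write $\algA=M\otimes\algV$ with $M\neq0$ and $\algV$ nilpotent. Let $p$ be a prime dividing $|M|$
and put $L=\{x\in M: px=0\}$. Every endomorphism of $M$ preserves $L$. Hence the operations of
$\algA$, read modulo $L$, define a nilpotent algebra $\algU=(M/L)\otimes\algV$.

Let $\sigma\colon M/L\to M$ pick an element of each coset, and identify $(l,(x,v))\in L\times U$ with
$(l+\sigma(x),v)\in A$. On arguments $(l_j+\sigma(x_j),v_j)$, the $M$-component of a basic
operation $f$ is
\[
\sum_j r_j(l_j)+h,\qquad\text{where}\quad h=\sum_j r_j(\sigma(x_j))+\hat f(v_1,\ldots,v_k).
\]
The first summand lies in $L$. So in the new coordinates the value of $f$ has $U$-component
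$f^{\algU}((x_1,v_1),\ldots,(x_k,v_k))$ and $L$-component $\sum_j r_j(l_j)+h-\sigma(h+L)$. Since $h$
depends only on the pairs $(x_j,v_j)$, this has the form~\eqref{eq:ext}.
\end{proof}

\section{Translating between CC-circuits and nilpotent algebras}\label{sect:main}

\subsection{\texorpdfstring{$\CC[m]$}{CC[m]}-circuits}
The nodes of a $\CC[m]$-circuit are Boolean inputs $y_1,\ldots,y_n$, the constant $1$, and
$\MOD_m$-gates. Parallel wires are allowed. The inputs and the constant have depth $0$, and the depth
of a gate is one more than the largest depth of a predecessor ($1$ if there is none). The
\emph{depth} of the circuit is the largest depth of a node, and its \emph{size} is the number of
nodes. We identify each node with the function $\{0,1\}^n\to\{0,1\}$ that it computes.

Let $q$ divide $m$. A \emph{$q$-test} of nodes $z_1,\ldots,z_b$ is a function
\[
[a_1z_1+\cdots+a_bz_b=c \text{ in }\Z_q],\qquad a_1,\ldots,a_b,c\in\{0,\ldots,q-1\}.
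\]
Every $q$-test is computed by one $\MOD_m$-gate, which has $a_jm/q$ wires from $z_j$ and $(q-c)m/q$
wires from the constant. For an Abelian group $L$, an \emph{$L$-combination} of $\{0,1\}$-valued
functions $z_1,\ldots,z_b$ is a function $z_1l_1+\cdots+z_bl_b$ with fixed $l_1,\ldots,l_b\in L$.

\begin{lem}\label{lem:span}
Let $p\neq q$ be primes and $L=\Z_p^e$. Every map $H\colon\{0,1\}^b\to L$ is an $L$-combination of the
$q^{b+1}$ $q$-tests of its arguments.
\end{lem}

\begin{proof}
For $z,w\in\{0,1\}^b$, the integer
\[
\sum_{a\in\Z_q^b}\bigl([a\cdot z=a\cdot w]-[a\cdot z=a\cdot w+1]\bigr)
\]
is $q^b$ if $z=w$. Otherwise it is $0$, because then $a\cdot(z-w)$ takes all values in $\Z_q$ equally
often. Multiply it by $q^{-b}H(w)$, where $q$ is inverted modulo $p$, and sum over $w$. The result is
$H(z)$.
\end{proof}

\subsection{The main result}
We begin with the translation of CC-circuits into circuits over an algebra. Fix $m\geq2$ and
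$d\geq1$. Let $\algB=(\Z_m^{d+2},+,-,0,\tau)$, where the coordinates are numbered $0,\ldots,d+1$ and
\[
\tau(b_0,\ldots,b_{d+1})=\bigl(0,[b_0=1],\ldots,[b_d=1]\bigr).
\]
Since $\algB$ is an expansion of a group, it generates a congruence modular variety. The group
operations act coordinatewise, and each coordinate of $\tau$ depends only on earlier coordinates.
Splitting off the last coordinate repeatedly, as a factor $L=\Z_m$ in~\eqref{eq:ext}, thus shows that
$\algB$ is $(d+2)$-nilpotent. Let $e_0,\ldots,e_{d+1}$ be the unit vectors.

\begin{lem}\label{lem:CCtonil}
Let $\Gamma(y_1,\ldots,y_n)$ be a $\CC[m]$-circuit of depth at most $d$ that has $w$ nodes and wires
in total. Then there is a circuit over $\algB$ of size $O(dw)$ that computes
\[
(x_1,\ldots,x_n)\mapsto\Gamma(y_1,\ldots,y_n)\,e_{d+1},\qquad\text{where } y_i=[(x_i)_0=1].
\]
\end{lem}

\begin{proof}
Say that $x\in B$ \emph{holds $b$ at $j$} if $x_0=\cdots=x_{j-1}=0$ and $x_j=b$. The later coordinates
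are arbitrary. If $x$ holds $b$ at $j\leq d$, then $\tau(x)$ holds $[b=1]$ at $j+1$. In particular
$\tau$ moves a bit $b\in\{0,1\}$ one place to the right.

For each node of $\Gamma$ of depth $h$ we construct a node over $\algB$ that holds its value at $h+1$.
For the input $y_i$ we take $\tau(x_i)$, and for the constant we take $e_1$. For a gate
$\MOD_m(z_1,\ldots,z_k)$ of depth $h$, we use $\tau$ to move each $z_j$ to place $h$, add the results to
$e_h$, and apply $\tau$ once more. The new node holds
$[1+z_1+\cdots+z_k=1]=\MOD_m(z_1,\ldots,z_k)$ at $h+1$.

Finally we move the output bit to place $d+1$, after which there are no further coordinates. Each node
and each wire of $\Gamma$ has cost $O(d)$ nodes.
\end{proof}

We turn to the other direction. Call a set $T$ of maps $A\to\{0,1\}$ \emph{separating} if for all
$a\neq a'$ some $t\in T$ satisfies $t(a)=1$ and $t(a')=0$. Then every $a\in A$ is determined by the
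bits $t(a)$, $t\in T$. Given a circuit $C(x_1,\ldots,x_n)$ over $\algA$ and maps
$\alpha_1,\ldots,\alpha_n\colon\{0,1\}\to A$, we write $v(y)$ for the value of the node $v$ under the
assignment $x_i=\alpha_i(y_i)$.

\begin{prop}\label{prop:main}
Let $\algA$ be a finite nilpotent algebra such that $|A|$ is a product of $\ell$ primes, not
necessarily distinct. Let $m$ be divisible by each of them, and assume that $m$ has at least two
distinct prime divisors. Then there are a separating set $T$ and a constant $K$ with the following
property. For all $C$ and $\alpha_1,\ldots,\alpha_n$ there is a $\CC[m]$-circuit of depth at most
$2\ell$ and size at most $K|C|$, whose nodes include the functions $t(v(y))$ for all nodes $v$ of $C$
and all $t\in T$.
\end{prop}

\begin{proof}
We use induction on $|A|$. If $|A|=1$, then $T=\emptyset$ is separating and no gates are needed.
Otherwise write $\algA=L\otimes\algU$ with $L=\Z_p^e$ as in Lemma~\ref{lem:prime}, and let $q\neq p$ be
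a prime divisor of $m$.

Put $v(y)=(l_v(y),u_v(y))$. By~\eqref{eq:ext}, the $u_v$ are the values of the nodes when $C$ is
evaluated in $\algU$, with the constants and the $\alpha_i$ projected to $U$. The induction hypothesis
gives a separating set $T_U$ for $U$, and a circuit of depth at most $2\ell-2$ and size $O(|C|)$ that
contains all $t(u_v)$ with $t\in T_U$. We add two layers to this circuit.

\emph{First layer.} For every gate $v=f(v_1,\ldots,v_k)$ of $C$, add all $q$-tests of the $k|T_U|$
nodes $t(u_{v_j})$. Let $S$ be the set of $L$-combinations of all the nodes that are now present. We
claim that $l_v\in S$ for every node $v$ of $C$.

This is clear for constants. For the variable $x_i$ we have $l_v=c_0+y_i(c_1-c_0)$, where $c_0,c_1$
are the $L$-components of $\alpha_i(0),\alpha_i(1)$. For a gate, \eqref{eq:ext} gives
\[
l_v=\sum_{j=1}^k r_j(l_{v_j})+\hat f(u_{v_1},\ldots,u_{v_k}).
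\]
The last term is a function of the bits $t(u_{v_j})$, so it lies in $S$ by Lemma~\ref{lem:span}. As $S$
is closed under addition and under applying endomorphisms of $L$, the claim follows by induction
along~$C$.

\emph{Second layer.} By the claim, each coordinate $(l_v)_i$ of $l_v$ is a $\Z_p$-combination of nodes
of depth at most $2\ell-1$. So $[(l_v)_i=c]$ is a $p$-test of these nodes. Add these tests for all $v$,
all $i\leq e$ and all $c\in\Z_p$.

Let $T$ consist of the maps $(l,u)\mapsto t(u)$ for $t\in T_U$, and the maps $(l,u)\mapsto[l_i=c]$. This
set is separating, and the circuit now contains $t(v(y))$ for all $v$ and all $t\in T$. Its depth is at
most $2\ell$, and the number of gates added for each node of $C$ is bounded in terms of $\algA$ and $m$.
\end{proof}

To state the quantitative theorem, let $F_{\algA}(n)$ be the least size of a nonconstant $0$-absorbing
$n$-ary circuit over $\algA$. Among the $\CC[m]$-circuits of depth at most $d$ that compute the $n$-ary
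$\AND$, let $G_{m,d}(n)$ be the least size, and let $W_{m,d}(n)$ be the least total number of nodes and
wires. An empty minimum is $\infty$. Since any $m$ parallel wires can be deleted,
\begin{equation}\label{eq:wires}
G_{m,d}(n)\leq W_{m,d}(n)\leq m\,G_{m,d}(n)^2 .
\end{equation}

\begin{thm}\label{thm:main}\
\begin{enumerate}
\item Let $\algA$, $\ell$ and $m$ be as in Proposition~\ref{prop:main}, and let $0\in A$. There is a
constant $K$ such that $G_{m,2\ell}(n)\leq K F_{\algA}(n)$ for all $n\geq1$.
\item For all $m\geq2$ and $d\geq1$ there are a finite $(d+2)$-nilpotent algebra $\algB$ from a congruence
modular variety and a constant $K'$ such that $F_{\algB}(n)\leq K'W_{m,d}(n)$ for all $n\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), let $C$ be nonconstant and $0$-absorbing, and choose $a\in A^n$ with $C(a)\neq0$. Put
$\alpha_i(0)=0$ and $\alpha_i(1)=a_i$. The output node $v$ then satisfies $v(y)=C(a)$ for
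$y=(1,\ldots,1)$, and $v(y)=0$ for all other $y$. Apply Proposition~\ref{prop:main}, and pick $t\in T$
with $t(C(a))=1$ and $t(0)=0$. The node $t(v(y))$ computes $\AND$.

For (2), apply Lemma~\ref{lem:CCtonil} to a circuit for $\AND$. The resulting circuit over $\algB$
returns $0$ if some $x_i$ is $0$, and it returns $e_{d+1}\neq0$ on $(e_0,\ldots,e_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Assume Conjecture~\ref{conj:BST}, and let $\algA$ and $0$ be given. If $F_{\algA}(n)=\infty$ for some
$n$, there is no sequence to consider. Otherwise put $m=6|A|$. By Theorem~\ref{thm:main}\,(1), $\AND$
has $\CC[m]$-circuits of depth at most $2\ell$ for all $n$. The conjecture, applied to the smallest of
them, gives an $\varepsilon>0$ with $G_{m,2\ell}(n)=2^{\Omega(n^\varepsilon)}$. Hence
$F_{\algA}(n)=2^{\Omega(n^\varepsilon)}$, which is a lower bound for all sequences at once.

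Conversely, assume statement (2), and let $\CC[m]$-circuits of depth at most $d$ and sizes $s_n$ compute
$\AND$; necessarily $m\geq2$. By Theorem~\ref{thm:main}\,(2) and~\eqref{eq:wires}, there are nonconstant
$0$-absorbing circuits over $\algB$ of sizes at most $K'ms_n^2$. Therefore
$s_n=2^{\Omega(n^\varepsilon)}$ for some $\varepsilon>0$.
\end{proof}

The same two inequalities give the version for polynomial size, which is~\cite[Corollary~3.7]{Kom}.

\begin{cor}
$\AND\in\CC^0$ if and only if $F_{\algA}(n)$ is bounded by a polynomial for some finite nilpotent
algebra $\algA$ from a congruence modular variety and some $0\in A$. \qed
\end{cor}

Let us compare Theorem~\ref{thm:main} with~\cite[Theorem~3.6]{Kom}. Part (1) is stated there for the
product $m$ of the distinct prime divisors of $|A|$, if there are at least two of them, and for depth
$3\lambda-2$, where $\lambda=\lfloor\log_2|A|\rfloor$. In this case $\lambda\geq2$, so
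$2\ell\leq2\lambda\leq3\lambda-2$ and our bound applies. Part (2) is stated there for squarefree
composite $m$, with the same degree of nilpotency $d+2$.

It is not specified in~\cite{Kom} whether the size of a CC-circuit includes its wires. We have stated
each part for the measure in which the construction of~\cite{Kom} is linear. In (1) this is the number
of gates, since eliminating addition gates can square the number of wires. In (2) wires must be counted,
since each of them becomes an addition. If one measure is used in both parts, then
by~\eqref{eq:wires} one of the two bounds becomes quadratic. This has no effect on
Theorem~\ref{thm:main1} or on the corollary.

Finally, Lemmas~\ref{lem:prime} and~\ref{lem:span} only serve to keep the modulus small, and
Theorem~\ref{thm:main1} can be proved without them. To do so, run the induction of
Proposition~\ref{prop:main} along Definition~\ref{def:nil}, writing each $L$ as a product of cyclic groups
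$\Z_{n_i}$. The numbers $b=k|T_U|$ do not depend on $m$, so we may take for $m$ a multiple of $|A|$ that
exceeds all of them. For fixed $w\in\{0,1\}^b$, the Hamming distance of $z$ from $w$ is an affine function
of $z$ with values less than $m$. Thus $[z=w]$ is an $m$-test, and the identity
$H(z)=\sum_w[z=w]\,H(w)$ replaces Lemma~\ref{lem:span}. The second layer consists of $n_i$-tests. For a
$c$-nilpotent algebra this gives circuits of depth at most $2c$.

\end{document}
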